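# Szwarc's Turán inequality by convexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two consecutive Turán determinants are, up to positive factors, two values of one affine function. Szwarc's criterion for Turán's inequality then reduces to the fact that an affine function that is positive at two points is positive between them. We obtain a short proof of the whole theorem, including the equality cases and the reversed inequality outside the interval. The same argument proves Szwarc's nonsymmetric criteria. A second, independent proof weakens the monotonicity hypothesis.

## 1. The theorem and its known proofs

Let $p_{-1}=0$, $p_0=1$ and

$$xp_n=\gamma_np_{n+1}+\alpha_np_{n-1}\qquad(n\ge0),\tag{1}$$

where $\alpha_0=0$, $\alpha_{n+1}>0$, $\gamma_n>0$ and $\alpha_n+\gamma_n=a$ for all $n\ge0$. Put

$$\Delta_n=p_n^2-p_{n-1}p_{n+1}.$$

**Theorem 1** (Szwarc [S, Theorem 1]). *Suppose that the sequence $(\alpha_n)_{n\ge1}$ is either*

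*(i) nondecreasing with $\alpha_n\le a/2$, or*

*(ii) nonincreasing with $\alpha_n\ge a/2$.*

*Then $\Delta_n(x)\ge0$ for $|x|\le a$ and $n\ge0$, with equality if and only if $n\ge1$ and $x=\pm a$. Under (i), moreover, $\Delta_n(x)<0$ for $|x|>a$ and $n\ge1$.*

This contains Turán's inequality for the Legendre polynomials [T]. I know three earlier proofs.

* **Szwarc** [S] derives three formulas for $\Delta_n$ and chooses among them according to the signs and the order of $p_{n-1}(x)$ and $p_n(x)$. For $|x|>a$ he also uses the absence of zeros beyond $a$.
* **Berg and Szwarc** [BS, Proposition 2.1 and Corollary 2.2] give the simplest earlier proof I know for $|x|<a$. With $a=1$, they obtain by elimination the identity
$$\Delta_n=\frac{(\gamma_n-\alpha_n)\alpha_{n-1}\Delta_{n-1}+(\alpha_n-\alpha_{n-1})(p_{n-1}^2+p_n^2-2xp_{n-1}p_n)}{(\gamma_{n-1}-\alpha_{n-1})\gamma_n}.\tag{2}$$
They argue separately when some $\alpha_n$ equals $\gamma_n$. They do not treat $|x|>a$.
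* **Kahler** [Ka, Theorem 2.1] proves a more general criterion for $|x|\le a$. He uses a longer identity linking $\Delta_{n+2}$ to $\Delta_n$, found with computer algebra.

Krasikov [Kr, Theorem 2] also sharpens the inequality under a strict form of (ii). He uses resultants to show that the root curves of two quadratics are nested.

**What is new.** The main contribution is the proof of Theorem 1 in Section 2. It replaces these identities, and all the case distinctions on $(-a,a)$, by one convexity step. Section 3 compares it with the proof in [BS].

Sections 4 and 5 are supplements and are not needed for that proof. Section 4 uses the same step to obtain one geometric criterion containing Theorems 4 and 5 of [S]. Section 5 proves Theorem 1 for a single index without monotonicity. To my knowledge, both statements are new. No result from the literature is used in any proof.

## 2. Proof of Theorem 1

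Fix a real $x$. For $n\ge1$ consider the affine function

$$L_n(t)=t\,p_{n-1}^2+(a-t)\,p_n^2-x\,p_{n-1}p_n .$$

In the last term, expand either $xp_n$ or $xp_{n-1}$ by (1). This gives, respectively,

$$L_n(\alpha_n)=\gamma_n\Delta_n,\qquad L_n(\alpha_{n-1})=\alpha_{n-1}\Delta_{n-1}.\tag{3}$$

We have $\Delta_0=1$. At $x=\pm a$ we have $p_n=(\pm1)^n$, so $\Delta_n=0$ for $n\ge1$. Since $L_1(t)=t(1-x^2/a^2)$, the theorem holds for $n=1$. Let $n\ge2$ and assume it for $n-1$.

*Let $|x|<a$.* By (3), $L_n(\alpha_{n-1})>0$. In particular $p_{n-1}$ and $p_n$ are not both zero, so

$$L_n(a/2)\ge\tfrac12(a-|x|)(p_{n-1}^2+p_n^2)>0 .$$

Under either hypothesis, $\alpha_n$ lies between $\alpha_{n-1}$ and $a/2$. Hence $\gamma_n\Delta_n=L_n(\alpha_n)>0$.

*Let $|x|>a$ and assume (i).* By (1),

$$(\alpha_k+\gamma_k)|p_k|\le\gamma_k|p_{k+1}|+\alpha_k|p_{k-1}|,$$

so $|p_{k-1}|\le|p_k|$ implies $|p_k|\le|p_{k+1}|$. As $p_{-1}=0$, the slope $p_{n-1}^2-p_n^2$ of $L_n$ is nonpositive. Hence $\gamma_n\Delta_n=L_n(\alpha_n)\le L_n(\alpha_{n-1})<0$. ∎

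## 3. Comparison with the Berg–Szwarc proof

The two substitutions in (3) and the positive form $L_n(a/2)$ also occur in [BS]. Writing $\Delta_n$ as a quadratic form goes back to Turán. The added observation is that the three forms are values of one affine function, and that hypotheses (i) and (ii) put their arguments in the right order.

This removes the following steps from the shortest earlier route to the full theorem, namely [BS] for $|x|<a$ and [S] for $|x|>a$.

1. **The elimination leading to (2).** That identity is the interpolation formula for $L_n$ at the nodes $\alpha_{n-1}$ and $a/2$. We do not need to find it or determine the signs of its coefficients.
2. **The degenerate case $\alpha_n=\gamma_n$.** Interpolation breaks down when the nodes coincide, whereas convexity does not.
3. **The distinction between (i) and (ii).** Both say that $\alpha_n$ lies between $\alpha_{n-1}$ and $a/2$.
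4. **The extra tools for $|x|>a$.** A further identity, a parity reduction, information on zeros and a chain of ratio inequalities are replaced by the triangle inequality.

## 4. The same proof in the nonsymmetric case

In this section, keep the initial values and the sign conditions on $\alpha_n,\gamma_n$, but let

$$xp_n=\gamma_np_{n+1}+\beta_np_n+\alpha_np_{n-1},\qquad \alpha_n+\beta_n+\gamma_n=1 .$$

Put $P_n=(\alpha_n,\gamma_n)$. Continue the segment from $P_{n-1}$ to $P_n$ beyond $P_n$, within the first quadrant:

$$R_n=\{P_n+s(P_n-P_{n-1}):s\ge0\}\cap[0,\infty)^2 .$$

**Theorem 2.** *Let $n\ge1$, $x\le1$ and $\Delta_{n-1}(x)\ge0$. Suppose that either*

*(A) $P_n-P_{n-1}=(d,d)$ with $d\ge0$, or*

*(B) $R_n$ meets the diagonal $\alpha=\gamma$, and $R_n$ contains a point with $(\sqrt\alpha+\sqrt\gamma)^2\ge1-x$.*

*Then $\Delta_n(x)\ge0$.*

*Proof.* Write $u=p_{n-1}(x)$ and $v=p_n(x)$, and consider the affine function

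$$L(\alpha,\gamma)=\alpha u^2+\gamma v^2+(1-\alpha-\gamma-x)uv .$$

As in (3), $L(P_n)=\gamma_n\Delta_n$ and $L(P_{n-1})=\alpha_{n-1}\Delta_{n-1}\ge0$. Under (A),

$$L(P_n)=L(P_{n-1})+d(u-v)^2\ge0.$$

Under (B), by convexity it suffices to find one point of $R_n$ where $L\ge0$. If $uv\ge0$, take the diagonal point:

$$L(c,c)=c(u-v)^2+(1-x)uv\ge0 .$$

If $uv<0$, take the other point in (B):

$$L(\alpha,\gamma)=(\sqrt\alpha\,u+\sqrt\gamma\,v)^2+\bigl(1-x-(\sqrt\alpha+\sqrt\gamma)^2\bigr)uv\ge0 .\qquad∎$$

### Szwarc's conditions are special cases

Theorem 4 of [S] asserts that all $\Delta_n\ge0$ on $[-1,1]$ under two assumptions. The first is

$$|\gamma_0-\gamma_1|\le\alpha_1\gamma_0-(\gamma_0-\gamma_1)\beta_0.$$

This gives $\Delta_1\ge0$ on $[-1,1]$, because

$$\gamma_0^2\gamma_1\Delta_1=(1-x)\bigl[(\gamma_0-\gamma_1)(x-\beta_0)+\alpha_1\gamma_0\bigr].$$

The second is that, for each $n\ge2$, one of the four conditions below holds. By (A) we may assume $P_n\ne P_{n-1}$. Put

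$$\tau=\frac{|\alpha_n-\alpha_{n-1}|}{|\gamma_n-\gamma_{n-1}|}\in[0,\infty],\qquad q(t)=\gamma_nt^2-(1+\beta_n)t+\alpha_n .$$

* (a) $\alpha_{n-1}\le\alpha_n\le\gamma_n\le\gamma_{n-1}$, and every real root of $q$ is at most $\tau$.
* (b) $\alpha_{n-1}\ge\alpha_n\ge\gamma_n\ge\gamma_{n-1}$, and every real root of $q$ is at least $\tau$.
* (c) $\alpha_{n-1}\ge\alpha_n\ge\frac12$, $\gamma_{n-1}\ge\gamma_n\ge\frac12$, and $\alpha_n/\gamma_n$ lies between $\tau$ and $1$.
* (d) $\alpha_{n-1}\le\alpha_n$, $\gamma_{n-1}\le\gamma_n$, and $1$ lies between $\alpha_n/\gamma_n$ and $\tau$.

We check that each implies (A) or (B) for $|x|\le1$. Write $h=(\sqrt\alpha+\sqrt\gamma)^2$. For the second part of (B), a point with $h\ge2$ suffices.

*Condition (a).* Along $R_n$, the coordinate $\alpha$ is nondecreasing and $\gamma$ is nonincreasing, so $R_n$ meets the diagonal. We are done if $h(P_n)\ge2$, or if $\tau=\infty$, since then $R_n$ is unbounded. Otherwise $1+\beta_n>2\sqrt{\alpha_n\gamma_n}$, so $q$ has two positive roots with product $\alpha_n/\gamma_n$. Thus $q(\tau)\ge0$ and $\tau^2\ge\alpha_n/\gamma_n$, and $R_n$ contains a point with $\alpha=\tau^2\gamma$. Since $\alpha+\tau\gamma$ is constant on $R_n$, at that point

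$$h=(1+1/\tau)(\alpha_n+\tau\gamma_n)=2+q(\tau)/\tau\ge2 .$$

*Condition (b).* Exchange the two coordinates in the preceding argument. This replaces $\tau$ and the roots of $q$ by their reciprocals.

*Condition (c).* Here $h(P_n)\ge2$. Exchanging the coordinates if necessary, assume $\tau\le\alpha_n/\gamma_n\le1$. Then $R_n$ joins $P_n$ to $(\alpha_n-\tau\gamma_n,0)$, so it meets the diagonal.

*Condition (d).* If $\tau=1$, then (A) holds. Otherwise $R_n$ meets the diagonal and is unbounded, so (B) holds for every $x\le1$.

Induction now proves [S, Theorem 4]. If (d) holds for every $n\ge1$ with $P_n\ne P_{n-1}$, induction from $\Delta_0=1$ gives $\Delta_n\ge0$ on $(-\infty,1]$. After the substitution $x\mapsto1-x$, this is [S, Theorem 5].

## 5. A single index, without monotonicity

Return to (1), and rescale $x$ so that $a=1$. The following result contains Theorem 1, apart from the immediate cases $n=0$ and $x=\pm1$. Its proof involves no Turán determinant other than $\Delta_n$. Comparing a solution of a recurrence with the roots of an associated quadratic is a standard device; see, for example, [HNT].

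**Theorem 3.** *Fix $n\ge1$. Suppose that either*

*(i′) $\alpha_k\le\alpha_n\le\frac12$ for $1\le k\le n$, or*

*(ii′) $\alpha_k\ge\alpha_n\ge\frac12$ for $1\le k\le n$.*

*Then $\Delta_n(x)>0$ for $|x|<1$. Under (i′), also $\Delta_n(x)<0$ for $|x|>1$.*

*Proof.* Since $\Delta_n$ is even, take $x\ge0$ with $x\ne1$. Let $r,s$ be the roots of $\gamma_nz^2-xz+\alpha_n$. Then $p_{n+1}=(r+s)p_n-rs\,p_{n-1}$, and

$$\Delta_n=(p_n-rp_{n-1})(p_n-sp_{n-1}),\qquad 1-x=\gamma_n(1-r)(1-s).$$

The values $p_{n-1},p_n$ do not both vanish, since otherwise (1), run backwards, would give $p_0=0$. So if $r,s$ are nonreal, both products are positive and we are done.

Otherwise $0<s\le r$, and neither root equals $1$. For $z\in\{r,s\}$ put $f_k=p_k-zp_{k-1}$. It suffices to show that $f_n$ has the sign of $1-z$. Substituting $x=\gamma_nz+\alpha_n/z$ in (1) gives

$$zf_1=\alpha_n(1-z^2),\qquad \gamma_kzf_{k+1}=\alpha_kf_k+(\alpha_n-\alpha_k)(1-z^2)p_k .\tag{4}$$

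*Under (i′),* we have $rs\le1$, so $s<1$. Induction in (4) with $z=s$ gives $p_k>sp_{k-1}>0$ for $1\le k\le n$. Since these $p_k$ are positive, (4) with $z=r$ shows that $f_1,\dots,f_n$ all have the sign of $1-r$.

*Under (ii′), with $x<1$,* we have $rs\ge1$ and $(1-r)(1-s)>0$, so both roots exceed $1$. We claim that

$$p_k<\min(p_{k-1},\,zp_{k-1})\qquad(1\le k\le n).$$

This is clear for $k=1$. Assume it for some $k<n$. If $p_k<0$, then (4) gives $p_{k+1}<zp_k<p_k$. If $p_k\ge0$, then

$$\gamma_k(p_{k+1}-p_k)=\alpha_k(p_k-p_{k-1})-(1-x)p_k<0,$$

so $p_{k+1}<p_k\le zp_k$. The claim follows, and $f_n<0$ as required. ∎

For example, take $(\alpha_1,\alpha_2,\alpha_3)=(\frac25,\frac1{10},\frac25)$. Theorem 3 gives $\Delta_3>0$ on $(-1,1)$, although $\Delta_2=(1-x^2)(12-25x^2)/27$ changes sign there.
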